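\documentclass[a4paper,11pt]{article}

\title{Short proofs of rigidity for planar Baumslag-Solitar actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\id}{Id}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be a homeomorphism of the plane with bounded displacement, and let $h$ be a linear map with $hfh^{-1}=f^n$, $n\geq 2$. Alonso, Guelman, Rivas and Xavier proved rigidity theorems for such actions of $BS(1,n)$ when $h$ is diagonal, elliptic or parabolic, and deduced obstructions to actions on the torus. We give short proofs of all these theorems. The parabolic case needs only connectedness. The other cases need two classical facts: Brouwer's theorem on recurrent points, and the absence of torsion in braid groups.
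\end{abstract}

\section{Introduction}

Fix $n\geq 2$. An action of the Baumslag-Solitar group $BS(1,n)=\langle a,b : aba^{-1}=b^n\rangle$ on a space is a pair of homeomorphisms $f,h$, the images of $b$ and $a$, such that
\begin{equation}\label{BS}
hfh^{-1}=f^n .
\end{equation}

On surfaces this relation is quite restrictive. N. Guelman and I. Liousse \cite{gl} showed that in a faithful action on $\T^2$ some power of $f$ is isotopic to the identity and has fixed points. J. Alonso, N. Guelman and J. Xavier \cite{agx} showed that $h$ cannot be a (pseudo-)Anosov map with stretch factor greater than $n$. Lifting from the torus leads to planar actions in which $h$ is linear and $f$ has \emph{bounded displacement}, meaning that $\sup_z|f(z)-z|<\infty$. These were studied by J. Alonso, N. Guelman, C. Rivas and J. Xavier in \cite{agrx}; the elliptic and parabolic cases are also the subject of the preprint \cite{arx}.

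The purpose of this paper is to give a simpler proof of the rigidity results of \cite{agrx}, which we collect in one statement.

\begin{teo}\label{main}
Let $f$ be a homeomorphism of $\R^2$ with bounded displacement, and let $h\in GL(2,\R)$ satisfy \eqref{BS}.
\begin{enumerate}
\item If $h(x,y)=(\lambda x,\mu y)$ and $|\lambda|>n$, then $f$ maps each vertical line onto itself. If moreover $|\mu|\leq 1$ or $|\mu|>n$, then $f=\id$.
\item If both eigenvalues of $h$ have modulus less than $1$, then $f=\id$.
\item If $h$ is elliptic, that is, linearly conjugate to a rotation, then $f=\id$.
\item If $h$ is parabolic, that is, not diagonalizable and with eigenvalue $1$ or $-1$, then $f$ fixes each point of the eigenspace of $h$.
\end{enumerate}
\end{teo}

Item 2 is slightly more general than in \cite{agrx}, where the contraction is diagonalizable. For $h(x,y)=(\lambda x,\mu y)$, the theorem and the examples of Section \ref{s:ex} decide when a faithful action exists:

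\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $|\mu|<1$ & $|\mu|=1$ & $1<|\mu|\leq n$ & $n<|\mu|$\\ \hline
$|\lambda|<1$ & No (Thm.~\ref{contr}) & Yes & Yes & No (Lem.~\ref{mixed})\\ \hline
$|\lambda|=1$ & Yes & No (Lem.~\ref{finite}) & Yes & No (Lem.~\ref{mixed})\\ \hline
$1<|\lambda|\leq n$ & Yes & Yes & Yes & Yes\\ \hline
$n<|\lambda|$ & No (Lem.~\ref{mixed}) & No (Lem.~\ref{mixed}) & Yes & No (Lem.~\ref{mixed})\\ \hline
\end{tabular}
\end{center}

In Section \ref{s:torus} we recover the applications to the torus: in a faithful action, $h$ is neither a Dehn twist nor a linear Anosov map with stretch factor greater than $n$.

The difficulty lies in items 2, 3 and 4. In \cite{agrx}, item 2 is deduced either from the theorem of Oversteegen and Tymchatyn \cite{ot} that recurrent homeomorphisms of the plane are periodic, or from a theorem of Kolev and P\'erou\`eme \cite{kp}, proved with prime ends, together with Franks's fixed point theorem for the annulus \cite{franks}. Here we note that every large disk contains a fixed point, so that rescaling by $h$ makes the periodic points dense. A braid argument shows that they are all fixed. Item 3, which also relies on Franks's theorem in \cite{agrx}, follows from Brouwer's theorem applied in a strip.

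The largest saving is in item 4. Let $L$ be the eigenspace. The proof in \cite{agrx} shows that $L\cap f^{-1}(L)$ is non-empty, then that it is connected, and then excludes complementary rays by studying the sectors between their iterates. We replace this analysis by Lemma \ref{trap}, which traps the orbit of a point of $L$ in the $h$-images of a single topological half-plane.

Several ingredients come from \cite{agrx}, and we reprove them: the arguments for item 1, the rotation invariance of $\fix(f)$ and the choice of lift in the elliptic case, Lemmas \ref{return} and \ref{double}, and the use of rational meridians on the torus. The examples are variants of theirs, and play no part in the proof of Theorem \ref{main}.

\section{Preliminaries}\label{s:prelim}

We quote two results. A point $z$ is \emph{recurrent} for $g$ if $g^{m_k}(z)\to z$ for some integers $m_k\geq 1$.

\begin{teo}[Brouwer \cite{brouwer}; see also \cite{franks}]\label{brou}
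If an orientation preserving homeomorphism of the plane has a recurrent point, then it has a fixed point.
\end{teo}

The same holds on any simply connected planar domain, since such a domain is homeomorphic to the plane.

\begin{teo}[Fadell and Neuwirth \cite{fn}; see also \cite{gm}]\label{braid}
The braid group on $r$ strands, that is, the fundamental group of the space of $r$-element subsets of $\R^2$, is torsion-free.
\end{teo}

For a homeomorphism $g$ of $\R^2$ put $d(g)=\sup_z|g(z)-z|$. Then $d(gg')\leq d(g)+d(g')$ and $d(g^{-1})=d(g)$. When $d(g)<\infty$, set
$$g_0=\id,\qquad g_t(z)=t\,g(z/t)\quad\mbox{for } 0<t\leq 1 .$$
Since $d(g_t)=t\,d(g)$, this is an isotopy from $\id$ to $g$. It is Alexander's trick, in the form given by Kister \cite{kister}. In particular $g$ preserves orientation. Note that $(gg')_t=g_tg'_t$.

The next lemma uses the standard device of attaching a braid to a periodic orbit (see \cite{boyland}).

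\begin{lema}\label{per}
If $d(f)<\infty$ and $\inf_{m\geq 1}d(f^m)=0$, then every periodic point of $f$ is fixed.
\end{lema}

\begin{proof}
Let $O$ be a periodic orbit. For a power $g$ of $f$, let $\beta(g)$ be the braid represented by the loop $t\mapsto g_t(O)$. If $g'$ is another power, the square $(s,t)\mapsto g_sg'_t(O)$ deforms its diagonal, which represents $\beta(gg')$, to the loop $g'_t(O)$ followed by the loop $g_s(O)$. Hence $\beta(f^m)=\beta(f)^m$.

Choose $\epsilon>0$ so that the $\epsilon$-disks about the points of $O$ are disjoint, and $m\geq 1$ with $d(f^m)<\epsilon$. Each strand of $\beta(f^m)$ stays in its own disk, so this braid is trivial. By Theorem \ref{braid}, $\beta(f)$ is trivial. Then so is the permutation that it induces on $O$, which is $f|_O$.
\end{proof}

\section{Basic computations}\label{s:basic}

In Sections \ref{s:basic}, \ref{s:diag}, \ref{s:ell} and \S\ref{s:eigen}, the maps $f$ and $h$ are as in Theorem \ref{main}, and $K=d(f)$. We write $z=(z_1,z_2)$ for the coordinates of a point. The hypotheses survive conjugation by a linear map, and also the replacement of $(h,n)$ by $(h^2,n^2)$.

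Iterating \eqref{BS} gives
\begin{equation}\label{iter}
f^{jn^k}=h^kf^jh^{-k}\qquad (j\in\Z,\ k\geq 0).
\end{equation}
Consequently, for $k\geq 0$,
\begin{equation}\label{cons}
d(f^{n^k})\leq K\|h^k\|,\qquad h^k(\fix(f))=\fix(f^{n^k})\supset\fix(f).
\end{equation}

\begin{lema}\label{finite}
If $h$ has finite order, then $f=\id$.
\end{lema}

\begin{proof}
If $h^k=\id$ with $k\geq1$, then $f^{n^k-1}=\id$ by \eqref{iter}, and Lemma \ref{per} applies to every point.
\end{proof}

\section{Rigidity in the diagonal case}\label{s:diag}

The first two lemmas prove item 1 of Theorem \ref{main}. In both, $h(x,y)=(\lambda x,\mu y)$, and the two coordinates may be exchanged.

\begin{lema}\label{leaves}
If $|\lambda|>n$, then $f$ maps each vertical line onto itself.
\end{lema}

\begin{proof}
Let $u(z)=f(z)_1-z_1$. By \eqref{BS}, $\lambda u(z)=f^n(h(z))_1-h(z)_1$, which is a sum of $n$ values of $u$. Thus $|\lambda|\sup|u|\leq n\sup|u|$. As $u$ is bounded, it vanishes.
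\end{proof}

\begin{lema}\label{mixed}
If $|\lambda|>n$, and $|\mu|\leq1$ or $|\mu|>n$, then $f=\id$.
\end{lema}

\begin{proof}
If $|\mu|>n$, apply Lemma \ref{leaves} to both coordinates. Otherwise, passing to $h^2$, assume $0<\mu\leq 1$. On each vertical line $f$ has bounded displacement, so it is increasing and its non-constant orbits are strictly monotone. Hence $e(z)=|f(z)-z|$ satisfies
$$e(z)\leq|f^n(z)-z|=\mu\, e(h^{-1}(z)),$$
and the inequality is strict when $e(z)>0$. If $\mu<1$, we get $K\leq\mu K$, so $K=0$. If $\mu=1$, strictness forces $e=0$ on the vertical axis, which $h$ fixes pointwise. Then $e(z)\leq e(h^{-k}(z))\to e(0,z_2)=0$ as $k\to\infty$, for every $z$.
\end{proof}

We turn to contractions, for which the canonical form of $h$ is irrelevant.

\begin{teo}\label{contr}
If both eigenvalues of $h$ have modulus less than $1$, then $f=\id$.
\end{teo}

Under this hypothesis $R=(n-1)K\sum_{k\geq0}\|h^k\|$ is finite. By \eqref{cons} we have $d(f^{n^k})\to0$, so every point is recurrent and Lemma \ref{per} applies. Writing $|j|$ in base $n$, we also get from \eqref{cons} that $d(f^j)\leq R$ for all $j\in\Z$.

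\begin{lema}\label{net}
Every open disk $B$ of radius $2R+1$ contains a fixed point of $f$.
\end{lema}

\begin{proof}
Let $z$ be the center of $B$, and $D$ the open disk of radius $R+1$ about $z$. Each $f^j(D)$ contains $z$ and lies in $B$. So $W=\bigcup_{j\in\Z}f^j(D)$ is an invariant connected open subset of $B$. Let $E$ be the unique unbounded component of $\R^2\setminus W$, and $U$ the component of $\R^2\setminus E$ containing $W$. Then $U\subset B$ and $f(U)=U$. Also $U$ is simply connected, because $E\cup\{\infty\}$ is a closed connected subset of the sphere. Since $z$ is recurrent, Theorem \ref{brou} gives a fixed point in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contr}]
Given $z$, choose $p_k\in\fix(f)$ within distance $2R+1$ of $h^{-k}(z)$. The points $h^k(p_k)$ are periodic by \eqref{cons}, hence fixed by Lemma \ref{per}. They converge to $z$, so $z$ is fixed.
\end{proof}

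\section{Examples for the diagonal case}\label{s:ex}

For completeness we justify the positive entries of the table, following \cite{agrx}. Let $h(x,y)=(\lambda x,\mu y)$.

An action is faithful as soon as $f$ has infinite order. Indeed, each element of $BS(1,n)$ is conjugate to some $b^ja^k$. If $f^jh^k=\id$, then $h^k$ commutes with $f$, so $f^{n^{|k|}}=f$. This forces $k=0$, and then $j=0$. We also note that the time one map of a complete vector field $X$ satisfies \eqref{BS} whenever $h_*X=nX$.

\subsection{Product actions}

Suppose $1<|\mu|\leq n$, and define $\gamma\geq1$ by $|\mu|^\gamma=n$. The field
$$X=y|y|^{-\gamma}\sin\left(2\pi\frac{\log|y|}{\log|\mu|}\right)\partial_y\qquad(y\neq0)$$
satisfies $h_*X=nX$. It vanishes on the lines $y=\pm|\mu|^k$, so its flow is complete and extends continuously as the identity on $y=0$. Since $|X|\leq1$ for $|y|\geq1$, the time one map has bounded displacement. It has infinite order because the non-constant orbits are monotone.

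\subsection{Strange rotations}

Suppose $1<|\mu|\leq|\lambda|\leq n$ and $\lambda\mu>0$. Define $\gamma\geq1$ and $0<\sigma\leq1$ by $|\lambda|^\gamma=n$ and $|\lambda|^\sigma=|\mu|$. In polar coordinates let $g(r,\theta)=(r,\theta+r^{-\gamma})$, with the origin fixed. Then $d(g)\leq 2$, and $\lambda\id$ conjugates $g$ to $g^n$. The map $\Phi(x,y)=(x,\mathrm{sign}(y)|y|^\sigma)$ is uniformly continuous and conjugates $\lambda\id$ to $h$. So $f=\Phi g\Phi^{-1}$ has bounded displacement and satisfies \eqref{BS}.

This $f$ preserves no foliation by straight lines. As all points are recurrent, it would have to preserve each leaf, but some of its orbits are dense in Jordan curves.

\subsection{Eigenvalue $\pm1$}

Suppose $|\lambda|=1$ and $|\mu|<1$, and define $\gamma>0$ by $|\mu|^{-\gamma}=n$. The field $X=|y|^\gamma\sin(\pi x)\,\partial_x$ satisfies $h_*X=nX$. Its time one map has infinite order and displacement at most $1$.

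\section{Elliptic case}\label{s:ell}

\begin{teo}\label{ell}
If $h$ is elliptic, then $f=\id$.
\end{teo}

By a linear conjugation and Lemma \ref{finite}, we may assume that $h$ is an irrational rotation of $\C=\R^2$ about $0$.

\begin{lema}\label{round}
Each component of $\C\setminus\fix(f)$ is $f$-invariant, and is a disk $\{|z|<s\}$ or an annulus $\{r<|z|<s\}$, with $0\leq r<s\leq\infty$.
\end{lema}

\begin{proof}
The set $\fix(f)$ is closed, and $h^{-1}$ maps it into itself by \eqref{cons}. So it is a union of circles about $0$, possibly of radius zero. The map $f$ preserves the inside and the outside of each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ell}]
Suppose that $f\neq\id$. Let $k\to\infty$ along a sequence for which $h^k\to\id$. Then $f^{n^k}\to f$ pointwise by \eqref{iter}, so every point is recurrent. By Theorem \ref{brou}, no component in Lemma \ref{round} is a disk. Thus $f(0)=0$, and some component $U$ is an annulus.

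The function $f(z)/z$ has no zeros on $\C\setminus\{0\}$ and tends to $1$ at infinity, so it has winding number zero. Hence $f(z)=ze^{\psi(z)}$, where $\psi$ is continuous on $\C\setminus\{0\}$ and tends to $0$ at infinity. The map $F(w)=w+\psi(e^w)$ lifts $f$ through the exponential, and is therefore an orientation preserving homeomorphism of $\C$. We have
$$F^{n^k}(w)=w+\psi(h^{-k}(e^w)),$$
because both sides are lifts of $f^{n^k}=h^kfh^{-k}$, and both equal $w+o(1)$ as $\mathrm{Re}\,w\to+\infty$. So $F^{n^k}\to F$ pointwise, and every point is recurrent for $F$. But $\exp^{-1}(U)$ is an invariant convex domain in which $F$ has no fixed point. This contradicts Theorem \ref{brou}.
\end{proof}

\section{Parabolic case}\label{s:par}

\subsection{Rigidity on the eigenspace}\label{s:eigen}

\begin{teo}\label{par}
If $h$ is parabolic, then its eigenspace $L$ is contained in $\fix(f)$.
\end{teo}

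Passing to $h^2$ and conjugating, we assume that $h(x,y)=(x,y+x)$. Then $L=\{x=0\}=\fix(h)$, and \eqref{iter} becomes
\begin{equation}\label{onL}
f^{jn^k}(p)=h^kf^j(p)\qquad(p\in L,\ j\in\Z,\ k\geq0).
\end{equation}
We use three lemmas. The first two are from \cite{agrx}.

\begin{lema}\label{return}
If $p\in L$ and $f^j(p)\in L$ for some $j\neq0$, then $p$ is periodic and its whole orbit lies in $L$.
\end{lema}

\begin{proof}
By \eqref{onL}, $f^{jn}(p)=f^j(p)$, so $p$ is periodic. By \eqref{onL} again, each $f^i(p)$ has a finite forward orbit under $h$. This happens only on $L$.
\end{proof}

\begin{lema}\label{double}
For $p\in L$ we have $f^{n^k+1}(p)_1\to 2f(p)_1$ as $k\to\infty$.
\end{lema}

\begin{proof}
Put $z=f(p)$ and $q=f^{n^k+1}(p)$. Then $q=f(h^k(z))$ by \eqref{onL}, and $h^{-k}(q)=f(h^{-k}(z))$ by \eqref{iter}. Taking second coordinates,
$$|q_2-(z_2+kz_1)|\leq K,\qquad |(q_2-kq_1)-(z_2-kz_1)|\leq K .$$
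Subtracting, $|q_1-2z_1|\leq 2K/k$.
\end{proof}

Let $\alpha=\sup\{f(p)_1:p\in L\}$, which is at most $K$.

\begin{lema}\label{trap}
If $p\in L$ and $f(p)_1>0$, then $f^m(p)_1\leq\alpha$ for all $m\geq1$.
\end{lema}

\begin{proof}
For $m=n^k$, $k\geq 0$, this follows from \eqref{onL}, so assume that $m$ is not a power of $n$. Put
$$H=\{x<0\},\qquad V=f(H).$$
The set $V$ is open and connected, its boundary is $f(L)$, and $\{x<-K\}\subset V\subset\{x<K\}$. The connected set $\{x>\alpha\}$ misses $\partial V$ and is not contained in $V$, so it misses $V$. Thus $h^k(V)\subset\{x\leq\alpha\}$ for all $k\in\Z$.

Let $C$ be the closed set $L\cap f^{-1}(L)$, and let $I$ be the component of $L\setminus C$ containing $p$. By Lemma \ref{return},
\begin{equation}\label{disj}
f^i(I)\cap f^j(L)=\emptyset\qquad\mbox{for } i\neq j .
\end{equation}
It follows that $f^m(I)$ misses the boundary $h^kf(L)$ of $h^k(V)$, for every $k\in\Z$. For $k\geq0$ that boundary is $f^{n^k}(L)$. For $k<0$, the map $h^{|k|}$ takes the two sets to $f^{mn^{|k|}}(I)$ and $f(L)$.

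Since $f^m(I)$ is connected, it now suffices to show that it \emph{meets} some $h^k(V)$. It will then be contained in $h^k(V)$, and hence in $\{x\leq\alpha\}$.

\medskip
\emph{Suppose that $C=\emptyset$.} Then $f(L)$ misses $L$ and contains $f(p)$, so it lies in $\{x>0\}$. Thus $\overline H$ misses $\partial V$, and $\overline H\subset V=f(H)$. Iterating this inclusion, for $n^k>m$ we get
$$f^m(I)\subset f^m(\overline H)\subset f^{n^k}(H)=h^k(V).$$

\medskip
\emph{Suppose that $C\neq\emptyset$.} As $f(p)\in\overline V$, the connected set $V$ has points on both sides of $L$, so it meets $L$. Being open, it contains a square $\{|x|<\epsilon,\ |y-y_0|<\epsilon\}$. The interval $I$ has an endpoint $c\in C$. We have $f^m(c)\in L$ by Lemma \ref{return}, while $f^m(I)$ misses $L$ by \eqref{disj}. So $f^m(I)$ contains a point $z$ with $0<|z_1|<\epsilon$. The $h$-orbit of $z$ runs along a vertical line in steps of length $|z_1|$, and therefore enters the square. Hence $z\in h^k(V)$ for some $k\in\Z$.
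\end{proof}

\begin{proof}[Proof of Theorem \ref{par}]
Suppose that $f(L)\not\subset L$. Conjugating if necessary by $-\id$, which commutes with $h$, we may assume that $\alpha>0$. Choose $p\in L$ with $f(p)_1>\alpha/2$. Lemma \ref{double} gives $f^{n^k+1}(p)_1>\alpha$ for large $k$, contrary to Lemma \ref{trap}.

So $f(L)\subset L$, and by Lemma \ref{return} every point of $L$ is periodic. Then $f|_L$ is a homeomorphism of the line, increasing because its displacement is bounded. Its periodic points are thus fixed.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Example}

As observed in \cite{agrx}, $f$ need not be trivial off $L$. Take $h(x,y)=(x,y+x)$ and a non-zero smooth function $\chi$ supported in $[1,2]$. The field $X=\chi(x)\,n^{-y/x}\sin(2\pi y/x)\,\partial_y$ satisfies $h_*X=nX$. Its orbits stay between consecutive zeros on vertical lines, so its time one map has displacement at most $1$, and it has infinite order.

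\section{Applications to actions on the torus}\label{s:torus}

\begin{teo}\label{torus}
Let $f$ be a homeomorphism of $\T^2$, and let $h$ be the automorphism induced by $A\in GL(2,\Z)$, with $hfh^{-1}=f^n$. Suppose that one of the following holds:
\begin{enumerate}
\item $A$ has an eigenvalue of modulus greater than $n$;
\item $h$ is a Dehn twist, that is, in some basis of $\Z^2$ we have $A(x,y)=(x,y+Nx)$ with $N\neq0$.
\end{enumerate}
Then $f$ has finite order. In particular the action is not faithful.
\end{teo}

Both cases are in \cite{agrx}, and the first goes back to \cite{agx}. The lifting step is obtained there from results on rotation sets in \cite{gl,agx}. Linear algebra is enough for it. Below, $G+v$ denotes the map $z\mapsto G(z)+v$.

\begin{lema}\label{lift}
Some positive power of $f$ has a lift $F$ to $\R^2$ that commutes with integer translations and satisfies $AFA^{-1}=F^n$.
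\end{lema}

\begin{proof}
Let $B\in GL(2,\Z)$ be the action of $f$ on homology, so that $ABA^{-1}=B^n$. The map $\zeta\mapsto\zeta^n$ permutes the eigenvalues of $B$, so they are roots of unity. Thus $B^r=\id+M$ with $M^2=0$, for some $r\geq1$. Then $AMA^{-1}=nM$, and $M=n^kA^{-k}MA^k$ is divisible by every $n^k$. Hence $M=0$, and a lift $G$ of $f^r$ commutes with integer translations.

Two lifts of one map differ by an integer vector, so $AGA^{-1}=G^n+w$ with $w\in\Z^2$. The only possible rational eigenvalues of $A$ are $\pm1$, so there are $s\geq1$ and $v\in\Z^2$ with $nv-Av=sw$. For $F=G^s+v$ we get
$$AFA^{-1}=G^{ns}+sw+Av=G^{ns}+nv=F^n .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
The map $F$ of Lemma \ref{lift} has periodic, hence bounded, displacement. We show that $F=\id$. In the first case $A$ is diagonalizable over $\R$ and its other eigenvalue has modulus less than $1$, so Lemma \ref{mixed} applies.

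In the second case, let $T$ be the translation by $(m/l,0)$, where $m\in\Z$ and $l\geq1$, and put $F'=T^{-1}FT$. The map $T^{-1}A^lT=A^l+(0,Nm)$ conjugates $F'$ to $(F')^{n^l}$. Since $F'$ commutes with integer translations, $A^l$ does the same. By Theorem \ref{par}, $F'$ fixes the line $x=0$ pointwise, so $F$ fixes the line $x=m/l$ pointwise. The union of these lines is dense.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agrx} J. Alonso, N. Guelman, C. Rivas and J. Xavier, \emph{On some planar Baumslag-Solitar actions}, Groups Geom. Dyn., doi:10.4171/GGD/828; arXiv:1703.09102.

\bibitem{agx} J. Alonso, N. Guelman and J. Xavier, \emph{Actions of solvable Baumslag-Solitar groups on surfaces with (pseudo-)Anosov elements}, arXiv:1310.2465.

\bibitem{arx} J. Alonso, C. Rivas and J. Xavier, \emph{Planar Baumslag-Solitar actions}, arXiv:1707.05675.

\bibitem{boyland} P. Boyland, \emph{Topological methods in surface dynamics}, Topology Appl. 58 (1994), 223--298.

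\bibitem{brouwer} L. E. J. Brouwer, \emph{Beweis des ebenen Translationssatzes}, Math. Ann. 72 (1912), 37--54.

\bibitem{fn} E. Fadell and L. Neuwirth, \emph{Configuration spaces}, Math. Scand. 10 (1962), 111--118.

\bibitem{franks} J. Franks, \emph{Generalizations of the Poincar\'e-Birkhoff theorem}, Ann. of Math. 128 (1988), 139--151.

\bibitem{gm} J. Gonz\'alez-Meneses, \emph{Basic results on braid groups}, Ann. Math. Blaise Pascal 18 (2011); arXiv:1010.0321.

\bibitem{gl} N. Guelman and I. Liousse, \emph{Actions of Baumslag-Solitar groups on surfaces}, arXiv:1004.2126.

\bibitem{kister} J. Kister, \emph{Small isotopies in Euclidean spaces and 3-manifolds}, Bull. Amer. Math. Soc. 65 (1959), 371--373.

\bibitem{kp} B. Kolev and M.-C. P\'erou\`eme, \emph{Recurrent surface homeomorphisms}, Math. Proc. Cambridge Philos. Soc. 124 (1998); arXiv:math/0303258.

\bibitem{ot} L. G. Oversteegen and E. D. Tymchatyn, \emph{Recurrent homeomorphisms on $\R^2$ are periodic}, Proc. Amer. Math. Soc. 110 (1990), 1083--1088.

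\end{thebibliography}

\end{document}
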